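# An Elementary Proof of the Outage Probability Formula for MIMO Interference Channels with Imperfect Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, a short proof is given of the outage probability formula of Park, Sung, Kim and Poor for multiple-input multiple-output (MIMO) interference channels with Gaussian channel error. First, the interference power is written as a sum of a random number of exponential variables. Second, the tail of a fixed sum of exponential variables is obtained from a two-term recurrence. The formula is the average of this finite expression, and its summation index is a shifted Poisson variable. The proof is self-contained and uses no transform inversion or contour integration. It also yields a truncation error bound for any number of distinct eigenvalues.

## I. Introduction

When the beams of a MIMO interference channel are designed from imperfect channel state information (CSI), the interference at each receiver is random, and a stream may fail to support its target rate. For Gaussian CSI error, the probability of this outage is the upper tail of a non-central Gaussian quadratic form. The main theorem of Park, Sung, Kim and Poor [1, Theorem 1] expresses this tail as a series, for general beams, antenna correlation and number of streams.

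The proof in [1] starts from an inversion integral quoted from [2]. The path of integration is closed around the left half plane, and the residues at the essential singularities of the integrand are found by multiplying Laurent and Taylor series. A complete account of that argument needs the inversion formula, an estimate on the closing arc (which [1] omits), and the residue theorem.

In this paper, we prove the same theorem with none of these. The main observation is that *the series is the expectation, over independent Poisson counts, of the finite formula for the tail of a sum of exponential variables.* In the term belonging to one eigenvalue, the count for that eigenvalue is the summation index, and all other counts are averaged out by the Poisson generating function. The tools needed are polar coordinates, the convolution of two exponential densities, and absolutely convergent series.

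### A. Related work

The residue series for Gaussian quadratic forms is due to Raphaeli [3], whose technique is followed in [1]. Residue calculus is still the derivation described in the recent survey [4] and in [5]. Other methods lead to other formulas, such as the gamma mixture with a common scale in [5] and the convergent sequence of approximations in [6].

The first two steps of our proof are classical, and we prove both in full. The Poisson mixture form of the non-central chi-square law is standard [7, Ch. 29]. Related ideas for quadratic forms appear in Ruben [8], who derived a chi-square mixture by conditioning, and in Beran [9], who expanded the tail in the non-centrality parameters. The distribution of a sum of exponential variables has been derived many times, e.g., in [10], and the recurrence we use is the divided difference recurrence discussed by Levy [11, Sec. 6]. Our contribution is to keep that finite formula as a single unexpanded Taylor coefficient, so that its average is the series of [1] term by term. We are not aware of an earlier derivation of the series along these lines.

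### B. Notation and organization

Boldface letters denote vectors and matrices, $(\cdot)^H$ is the conjugate transpose, and $\iota=\sqrt{-1}$. The circularly-symmetric complex Gaussian law is written $\mathcal{CN}(\boldsymbol\mu,\boldsymbol\Sigma)$, and $\mathbf e_p$ is the $p$-th unit vector. If $f(s)$ is a power series, possibly divided by a power of $s$, then $[s^n]f(s)$ is its coefficient of $s^n$. Empty products and $0^0$ equal one.

Section II recalls the model. Section III contains the theorem, its proof and the truncation bound, and Section IV concludes.

## II. System Model and Problem Formulation

We use the model of [1], with $K$ transmitter-receiver pairs and $d$ unit-power streams per pair. The channel from transmitter $i$ to receiver $k$ is

$$
\mathbf H_{ki}=\hat{\mathbf H}_{ki}+\mathbf E_{ki},\qquad 
\mathbf E_{ki}=\boldsymbol\Sigma_r^{1/2}\mathbf W_{ki}\boldsymbol\Sigma_t^{1/2}.
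$$

Here, $\hat{\mathbf H}_{ki}$ is known, $\boldsymbol\Sigma_r$ and $\boldsymbol\Sigma_t$ are the antenna correlation matrices, and all entries of all $\mathbf W_{ki}$ are independent $\mathcal{CN}(0,\sigma_h^2)$ variables. The unit-norm transmit beams $\mathbf v_i^{(j)}$ and receive beams $\mathbf u_k^{(m)}$ depend only on known quantities.

Fix stream $m$ of user $k$, and write $\mathbf u=\mathbf u_k^{(m)}$. Let $\mathbf X\in\mathbb C^{Kd}$ have the entries

$$
X_{ij}=\begin{cases}\mathbf u^H\mathbf E_{kk}\mathbf v_k^{(m)}, & (i,j)=(k,m),\\[2pt] \mathbf u^H\mathbf H_{ki}\mathbf v_i^{(j)}, & \text{otherwise.}\end{cases}
$$

With noise variance $\sigma^2$, the signal-to-interference-plus-noise ratio is

$$
\mathsf{SINR}=\frac{|\mathbf u^H\hat{\mathbf H}_{kk}\mathbf v_k^{(m)}|^2}{\|\mathbf X\|^2+\sigma^2}.
$$

An outage at target rate $R>0$ is the event $\log_2(1+\mathsf{SINR})\le R$, that is,

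$$
\|\mathbf X\|^2\ \ge\ \tau:=\frac{|\mathbf u^H\hat{\mathbf H}_{kk}\mathbf v_k^{(m)}|^2}{2^R-1}-\sigma^2 . \tag{1}
$$

Since $\mathbf X$ is a complex affine function of the $\mathbf W_{ki}$, we have $\mathbf X\sim\mathcal{CN}(\boldsymbol\mu,\boldsymbol\Sigma)$, where $\boldsymbol\mu$ and $\boldsymbol\Sigma$ denote its mean and covariance. This is the only property of $\mathbf X$ used below.

Two conditions are implicit in [1, Theorem 1]. The first is that $\boldsymbol\Sigma$ is positive definite, since the formula divides by its eigenvalues. The singular case is covered by Corollary 1. The second is $\tau\ge0$. For $\tau<0$ an outage is certain, and the formula does not apply: when $K=d=1$, it would give a value greater than one.

## III. The Derivation of the Outage Probability

In this section, we first prove the closed-form expression. We then use an estimate from the proof to bound the error of the truncated series.

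### A. The closed-form expression

**Theorem 1** ([1, Theorem 1]). *Let $\tau\ge0$, and let $\boldsymbol\Sigma$ be positive definite with eigendecomposition $\boldsymbol\Psi\boldsymbol\Lambda\boldsymbol\Psi^H$ and distinct eigenvalues $\lambda_1,\dots,\lambda_\kappa$ of multiplicities $\kappa_1,\dots,\kappa_\kappa$. Let $\chi_i^{(1)},\dots,\chi_i^{(\kappa_i)}$ be the entries of $\boldsymbol\Lambda^{-1/2}\boldsymbol\Psi^H\boldsymbol\mu$ belonging to $\lambda_i$, and put $\delta_i=\sum_j|\chi_i^{(j)}|^2$. Then*

$$
\Pr\{\text{outage}\}=-\sum_{i=1}^{\kappa}\frac{e^{-(\tau/\lambda_i+\delta_i)}}{\lambda_i^{\kappa_i}}\sum_{n=\kappa_i-1}^{\infty}\frac{g_i^{(n)}(0)}{n!}\,\frac{(\delta_i/\lambda_i)^{n-\kappa_i+1}}{(n-\kappa_i+1)!}, \tag{2}
$$

*where each series converges absolutely and*

$$
g_i(s)=\frac{e^{\tau s}}{s-1/\lambda_i}\prod_{p\ne i}\frac{\exp\left(-\delta_p\dfrac{\lambda_p(s-1/\lambda_i)}{1+\lambda_p(s-1/\lambda_i)}\right)}{\big(1+\lambda_p(s-1/\lambda_i)\big)^{\kappa_p}} . \tag{3}
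$$

*Proof:* Put $a_i=1/\lambda_i$. For a nonzero vector $\boldsymbol\nu=(\nu_1,\dots,\nu_\kappa)$ of nonnegative integers, let $T(\boldsymbol\nu)$ be the probability that a sum of independent exponential variables, $\nu_p$ of them with mean $\lambda_p$ for each $p$, is at least $\tau$.

*Step 1 (Poisson counts).* We have $\|\mathbf X\|^2=\sum_{i,j}\lambda_i|Z_i^{(j)}|^2$, where the entries $Z_i^{(j)}\sim\mathcal{CN}(\chi_i^{(j)},1)$ of $\boldsymbol\Lambda^{-1/2}\boldsymbol\Psi^H\mathbf X$ are independent. For $Z\sim\mathcal{CN}(\chi,1)$, polar coordinates give the density of $|Z|^2$ at $x>0$ as

$$
\frac{e^{-x-|\chi|^2}}{2\pi}\int_0^{2\pi}e^{|\chi|\sqrt x\,e^{\iota\theta}}\,e^{|\chi|\sqrt x\,e^{-\iota\theta}}\,d\theta=\sum_{n=0}^\infty\frac{e^{-|\chi|^2}|\chi|^{2n}}{n!}\cdot\frac{x^ne^{-x}}{n!},
$$

because only equal powers of the two exponential series survive the integration. Thus, $|Z|^2$ is distributed as a sum of $1+\mathrm{Poisson}(|\chi|^2)$ independent unit exponential variables. Adding the counts that belong to each eigenvalue, we obtain

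$$
\Pr\{\text{outage}\}=\mathbb E\{T(\mathbf M)\}, \tag{4}
$$

where $M_1,\dots,M_\kappa$ are independent and $M_i-\kappa_i\sim\mathrm{Poisson}(\delta_i)$. In particular,

$$
\mathbb E\{z^{M_i}\}=z^{\kappa_i}e^{\delta_i(z-1)}\quad\text{for every real } z. \tag{5}
$$

*Step 2 (Fixed counts).* We claim that

$$
T(\boldsymbol\nu)=-\sum_{i=1}^\kappa[s^{-1}]F_{\boldsymbol\nu}(s-a_i),\qquad F_{\boldsymbol\nu}(s):=\frac{e^{\tau s}}{s\prod_p(1+\lambda_ps)^{\nu_p}} . \tag{6}
$$

Suppose first that only $\nu_i$ is nonzero. Then only the $i$-th term contains negative powers of $s$, and the right-hand side is

$$
e^{-a_i\tau}a_i^{\nu_i}\,[s^{\nu_i-1}]\frac{e^{\tau s}}{a_i-s}=e^{-a_i\tau}\sum_{j=0}^{\nu_i-1}\frac{(a_i\tau)^j}{j!},
$$

which is the Erlang tail $T(\boldsymbol\nu)$.

Otherwise, choose $p\ne q$ with $\nu_p,\nu_q\ge1$. By direct integration, the densities $f_p(x)=a_pe^{-a_px}$ on $x\ge0$ satisfy $(\lambda_p-\lambda_q)\,f_p*f_q=\lambda_pf_p-\lambda_qf_q$. Convolving with the remaining densities and integrating over $[\tau,\infty)$ gives

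$$
(\lambda_p-\lambda_q)\,T(\boldsymbol\nu)=\lambda_pT(\boldsymbol\nu-\mathbf e_q)-\lambda_qT(\boldsymbol\nu-\mathbf e_p).
$$

The functions $F_{\boldsymbol\nu}$ obey the same recurrence, because $\lambda_p-\lambda_q=\lambda_p(1+\lambda_qs)-\lambda_q(1+\lambda_ps)$. Hence, (6) follows by induction on $\sum_p\nu_p$.

*Step 3 (Averaging).* Since $1+\lambda_i(s-a_i)=s/a_i$, equation (6) reads

$$
T(\boldsymbol\nu)=-\sum_{i=1}^\kappa e^{-a_i\tau}a_i^{\nu_i}\,[s^{\nu_i-1}]h_{i,\boldsymbol\nu}(s),\qquad h_{i,\boldsymbol\nu}(s):=\frac{e^{\tau s}}{s-a_i}\prod_{p\ne i}\big(1+\lambda_p(s-a_i)\big)^{-\nu_p}.
$$

The function $h_{i,\mathbf M}$ does not involve $M_i$. Moreover, (5) with $z=(1+\lambda_p(s-a_i))^{-1}$ for each $p\neq i$ shows that $\mathbb E\{h_{i,\mathbf M}(s)\}=g_i(s)$. Conditioning the $i$-th term on $M_i=n+1$, we obtain from (4)

$$
\Pr\{\text{outage}\}=-\sum_{i=1}^\kappa e^{-a_i\tau}\sum_{n=\kappa_i-1}^\infty\Pr\{M_i=n+1\}\,a_i^{n+1}\,\frac{g_i^{(n)}(0)}{n!}. \tag{7}
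$$

This is (2), since $\Pr\{M_i=n+1\}=e^{-\delta_i}\delta_i^{\,n-\kappa_i+1}/(n-\kappa_i+1)!$.

It remains to justify the interchanges in (7). Fix $r>0$ smaller than every $a_i$ and every $|a_p-a_i|$ with $p\ne i$. Each factor of $h_{i,\mathbf M}$ is an exponential or a geometric series in $s$. Replacing their coefficients by absolute values gives

$$
\mathbb E\Big\{\sum_{n\ge0}\big|[s^n]h_{i,\mathbf M}\big|\,r^n\Big\}\le B_ie^{\tau r},\qquad B_i:=\frac1{a_i-r}\prod_{p\ne i}\mathbb E\left\{\Big(\frac{a_p}{|a_p-a_i|-r}\Big)^{M_p}\right\}, \tag{8}
$$

and $B_i<\infty$ by (5). By Fubini's theorem, $\mathbb E$ therefore commutes with $[s^n]$. Also, by (8) and independence, the $i$-th term of $T(\mathbf M)$ has expected absolute value at most $rB_i\,\mathbb E\{(a_i/r)^{M_i}\}$, which is finite by (5). Thus, (7) is valid and converges absolutely. ∎

The proof shows where each part of (2) comes from. The weights are the law of $M_i$, and the product in (3) is the generating function of the other counts. If $\boldsymbol\mu=\mathbf 0$, as under exact interference alignment on the known channels, the counts are not random, and Step 2 is already the answer.

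Next, we consider a singular covariance matrix. This occurs, for example, when some links are known perfectly, as in [1, Corollary 1].

**Corollary 1.** *Let $\boldsymbol\Sigma\neq\mathbf 0$ be singular, let $\mathbf P$ be the orthogonal projection onto its null space, and put $\tau'=\tau-\|\mathbf P\boldsymbol\mu\|^2$. If $\tau'\ge0$, then (2) and (3) hold with $\tau'$ in place of $\tau$, using only the positive eigenvalues and their eigenvectors. If $\tau'<0$, the outage probability is one.*

*Proof:* Almost surely $\mathbf P\mathbf X=\mathbf P\boldsymbol\mu$, so (1) becomes $\|(\mathbf I-\mathbf P)\mathbf X\|^2\ge\tau'$. On the range of $\boldsymbol\Sigma$, the Gaussian vector $(\mathbf I-\mathbf P)\mathbf X$ has positive definite covariance, and the proof of Theorem 1 applies to it. ∎

### B. The behavior of the truncation error

It is observed numerically in [1] that the truncated series becomes accurate in the upper tail first. This is proved there only for $\kappa=1$ [1, Appendix C]. The estimate (8) gives such a bound for every $\kappa$.

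**Theorem 2.** *In the setting of Theorem 1, let $N\ge\max_i\kappa_i-2$, and let $R_N(\tau)$ be the sum of the terms of (2) with $n>N$. With $r$ and $B_i$ as in (8), put*

$$
b_i=\frac1{r\lambda_i},\qquad \ell_i=N+2-\kappa_i,\qquad C_i=rB_i\,b_i^{\kappa_i}e^{\delta_i(b_i-1)} .
$$

*Then*

$$
|R_N(\tau)|\le\sum_{i=1}^\kappa C_i\,e^{-(1/\lambda_i-r)\tau}\,\min\left\{1,\frac{(b_i\delta_i)^{\ell_i}}{\ell_i!}\right\}. \tag{9}
$$

*Proof:* By (8), $|g_i^{(n)}(0)|/n!\le B_ie^{\tau r}r^{-n}$. Hence, the term of (7) with indices $i$ and $n=\kappa_i-1+j$ has absolute value at most

$$
rB_i\,b_i^{\kappa_i}e^{-\delta_i}\,e^{-(a_i-r)\tau}\,\frac{(b_i\delta_i)^j}{j!}.
$$

Sum over $j\ge\ell_i$, using $\sum_{j\ge\ell}x^j/j!\le e^x\min\{1,x^\ell/\ell!\}$ for $x\ge0$. ∎

The constants $C_i$ depend on neither $\tau$ nor $N$. The error therefore decays exponentially in $\tau$ uniformly in $N$, and factorially in $N$ uniformly in $\tau\ge0$. For $\kappa=1$ and $r=1/(2\lambda_1)$, (9) recovers the bound $2^{\kappa_1}e^{\delta_1}e^{-\tau/(2\lambda_1)}$ of [1].

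## IV. Conclusion

In this paper, we have proved the outage formula of Park, Sung, Kim and Poor by averaging a finite identity for sums of exponential variables over Poisson counts. The argument allows arbitrary means and eigenvalue multiplicities. It replaces the inversion integral and the residue computation by a two-term recurrence and the Poisson generating function, and its single convergence estimate also bounds the truncation error.

## References

[1] J. Park, Y. Sung, D. Kim, and H. V. Poor, "Outage probability and outage-based robust beamforming for MIMO interference channels with imperfect channel state information," arXiv:1206.6172, 2012.

[2] T. Y. Al-Naffouri and B. Hassibi, "On the distribution of indefinite quadratic forms in Gaussian random variables," in *Proc. IEEE Int. Symp. Inf. Theory*, Seoul, Korea, 2009.

[3] D. Raphaeli, "Distribution of noncentral indefinite quadratic forms in complex normal variables," *IEEE Trans. Inf. Theory*, vol. 42, pp. 1002–1007, 1996.

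[4] M. Ahmed, M. Ghazal, M. Mahadi, and T. Y. Al-Naffouri, "Quadratic forms in Gaussian random variables: Computational methods and recent trends," arXiv:2612.44912.

[5] F. D. Almeida García, C. R. Nogueira da Silva, F. A. P. de Figueiredo, R. A. A. de Souza, M. D. Yacoub, and J. C. S. Santos Filho, "A gamma-mixture solution for definite noncentral complex Gaussian quadratic forms," arXiv:2611.08689, 2026.

[6] P. Ramírez-Espinosa, L. Moreno-Pozas, J. F. Paris, J. A. Cortés, and E. Martos-Naya, "A new approach to the statistical analysis of non-central complex Gaussian quadratic forms with applications," arXiv:1805.09181, 2018.

[7] N. L. Johnson, S. Kotz, and N. Balakrishnan, *Continuous Univariate Distributions*, vol. 2, 2nd ed. New York: Wiley, 1995.

[8] H. Ruben, "A new result on the distribution of quadratic forms," *Ann. Math. Statist.*, vol. 34, pp. 1582–1584, 1963.

[9] R. Beran, "Tail probabilities of noncentral quadratic forms," *Ann. Statist.*, vol. 3, no. 4, pp. 969–974, 1975.

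[10] S. V. Amari and R. B. Misra, "Closed-form expressions for distribution of sum of exponential random variables," *IEEE Trans. Reliability*, vol. 46, no. 4, pp. 519–522, 1997.

[11] E. Levy, "On the density for sums of independent exponential, Erlang and gamma variates," arXiv:2006.12428, 2020.
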